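\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newcommand{\smallqed}{\hfill{\tiny ($\Box$)}\medskip}

\begin{document}

\title{A proof of the $\frac{8}{17}$-conjecture for total domination\\ in quadrilateral-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The total domination number $\gamma_t(G)$ of a graph $G$ is the least size of a vertex set that contains a neighbor of every vertex. If $G$ has order $n$ and minimum degree at least $3$, then $\gamma_t(G)\le\frac12 n$. Henning and Yeo conjectured that $\gamma_t(G)\le\frac{8}{17}n$ if, in addition, $G$ is connected, has no $4$-cycle, and is not the generalized Petersen graph $G_{16}$. We prove this conjecture. The bound is attained by infinitely many graphs. The main step determines the connected $\tau$-critical linear hypergraphs that violate the corresponding bound on the transversal number.
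\end{abstract}

\section{Introduction}

A \emph{total dominating set} of a graph $G$ is a set $S$ of vertices such that every vertex of $G$ has a neighbor in $S$. The least size of such a set is the \emph{total domination number} $\gamma_t(G)$. The book \cite{HYbook} covers the subject in depth. A graph is \emph{quadrilateral-free} if it has no $4$-cycle as a subgraph.

A \emph{transversal} of a hypergraph $H$ is a set of vertices meeting every edge, and $\tau(H)$ is the least size of a transversal. A hypergraph is \emph{linear} if any two edges share at most one vertex. The total dominating sets of $G$ are the transversals of the hypergraph of open neighborhoods of $G$. This hypergraph is linear when $G$ is quadrilateral-free.

Archdeacon et al.\ \cite{Arch} showed that $\gamma_t(G)\le\frac12n$ for every graph $G$ of order $n$ with $\delta(G)\ge3$. This also follows from a transversal bound of Tuza \cite{Tuza} and of Chv\'atal and McDiarmid \cite{CM}. Henning and Yeo \cite{HY08} characterized the connected graphs attaining equality. The only quadrilateral-free one is the generalized Petersen graph $G_{16}=GP(8,3)$, also called the M\"obius--Kantor graph. They proposed the following.

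\begin{conjecture}[see \cite{HYbook}]\label{conj}
If $G\ne G_{16}$ is a connected quadrilateral-free graph of order $n$ with $\delta(G)\ge3$, then $\gamma_t(G)\le\frac{8}{17}n$.
\end{conjecture}

The closest earlier result is also due to Henning and Yeo \cite{HY21}, who proved the bound when a certain graph on $12$ vertices is forbidden as a subgraph as well. That graph is contained in $G_{16}$, and so it occurs in all the extremal graphs described at the end of Section~\ref{S:main}. We prove the conjecture in full.

\begin{theorem}\label{thm:main}
If $G\ne G_{16}$ is a connected quadrilateral-free graph of order $n$ with $\delta(G)\ge3$, then $\gamma_t(G)\le\frac{8}{17}n$.
\end{theorem}

Theorem~\ref{thm:main} would be immediate if every linear hypergraph with $n$ vertices and $m$ edges, all of size at least $3$, satisfied $17\tau\le5n+3m$. This is false, and so we determine the critical hypergraphs for which it fails. For the induction we admit edges of size $2$ at a larger weight. Weighting edges by their size, and replacing overlapping edges by a smaller edge, are devices used in \cite{CM,TY}. Induction on a weight function with a finite exceptional family is also an established method; see, for example, \cite{BH}.

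Section~\ref{S:key} states the key result on hypergraphs. Section~\ref{S:family} gives properties of the exceptional family, and Section~\ref{S:prelim} proves a counting lemma. The key result is proved in Section~\ref{S:proofkey} and Theorem~\ref{thm:main} in Section~\ref{S:main}.

\section{Key result}\label{S:key}

\emph{All hypergraphs in this paper are linear and have edges of size at least $2$.} An edge of size $i$ is an \emph{$i$-edge}. Give each vertex weight $5$, each $2$-edge weight $7$, and each larger edge weight $3$. Let $\w(H)$ be the total weight of $H$, and put
\[
\psi(H)=\w(H)-17\tau(H).
\]
We call $H$ \emph{critical} if it is connected, has an edge, and deleting any edge lowers $\tau$.

Let $F_9$ be the affine plane $AG(2,3)$, with vertices $o,p,q,1,\dots,6$ and edges
\[
\begin{array}{c}
\{1,3,5\},\ \{2,4,6\},\ \{o,1,4\},\ \{o,2,5\},\ \{o,3,6\},\\[2pt]
\{p,1,2\},\ \{p,3,4\},\ \{p,5,6\},\\[2pt]
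\{q,2,3\},\ \{q,4,5\},\ \{q,6,1\},\ \{o,p,q\}.
\end{array}
\]
The first row forms a hypergraph $F_7$ on seven vertices. The first two rows form a hypergraph $F_8$ on eight vertices, whose incidence graph is $G_{16}$. The labels $1,\dots,6$ are read modulo $6$.

Given two vertices $x$ and $y$, an \emph{$(x,y)$-link} is obtained from a new copy $A$ of $F_8$ or $F_9$ by replacing the edge $\{p,5,6\}$ with the two edges $\{p,5,x\}$ and $\{p,6,y\}$. We also call it an \emph{$A$-link}, and we call $V(A)$ its \emph{interior}. Let $\cL$ consist of the hypergraphs of the following two types.
\begin{itemize}
\item Type 1: a $2$-edge $\{x,y\}$ together with an $(x,y)$-link.
\item Type 2: a $3$-edge $\{x,y,z\}$ together with an $(x,y)$-link and an $(x,z)$-link.
\end{itemize}
The edge $\{x,y\}$ or $\{x,y,z\}$, and its vertices, are called \emph{central}. Let $\cB=\{F_7,F_8,F_9\}\cup\cL$, and call the members of $\cB$ \emph{special}.

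\begin{theorem}\label{thm:key}
If $H$ is a critical hypergraph and $H\notin\cB$, then $17\tau(H)\le\w(H)$.
\end{theorem}

\subsection{Notation}

Two vertices are \emph{adjacent} if they lie in a common edge, and otherwise they form a \emph{free pair}. A \emph{$\tau$-set} is a minimum transversal. Two vertices are \emph{incompatible} if no $\tau$-set contains both. For a vertex set $X$, the hypergraph $H-X$ is obtained by deleting $X$ and all edges meeting $X$. For an edge $e$, the hypergraph $H-e$ is obtained by deleting only that edge. A hypergraph is \emph{$2$-edge-connected} if it remains connected after deleting any one edge.

If $H$ is critical and $e$ is an edge, then every $\tau$-set of $H-e$ avoids $e$, and adding any vertex of $e$ to it gives a $\tau$-set of $H$. Hence every vertex of a critical hypergraph lies in a $\tau$-set.

\subsection{Cores and insertion}

A \emph{core} of $H$ is an edge-minimal spanning subhypergraph with the same transversal number. The edges outside a chosen core are \emph{discarded}. Each component of a core is critical or is an isolated vertex. The number $\psi(H)$ equals the weight of the discarded edges plus the sum of $\psi(C)$ over the components $C$ of the core.

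To \emph{insert} a vertex set $h$ with $|h|\ge2$ into a hypergraph, apply the first of the following rules that is available.
\begin{enumerate}
\item If $h$ contains an edge, do nothing.
\item If $|g\cap h|\ge2$ for some edge $g$, \emph{shrink} one such edge $g$ to a $2$-subset of $g\cap h$.
\item Add $h$ as an edge.
\end{enumerate}
The result is linear, and each of its transversals meets $h$ and all the original edges. If $|h|\ge3$, the three rules raise the weight by $0$, $4$ and $3$, respectively. If $|h|=2$, the weight rises by at most $7$.

\subsection{A known bound}

We use the following theorem of Henning and Yeo. Note that $F_7$ is $AG(2,3)$ with two vertices deleted.

\begin{theorem}[\cite{HY21}]\label{thm:HY}
If $H$ is a $3$-uniform linear hypergraph with $n$ vertices and $m$ edges that has no subhypergraph isomorphic to $F_7$, then $17\tau(H)\le5n+3m$.
\end{theorem}

\section{Properties of hypergraphs in the family $\cB$}\label{S:family}

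The affine group is $2$-transitive on the vertices of $F_9$. Hence deleting any vertex of $F_9$ gives $F_8$, and deleting any vertex of $F_8$ gives $F_7$.

\begin{observation}\label{obs}
The following properties hold.
\begin{enumerate}
\item[\rm(a)] $\tau(F_7)=3$. The $\tau$-sets of $F_7$ are the sets $\{i-1,i,i+1\}$ and the sets $\{o,i,j\}$ with $i$ odd and $j$ even. Any two vertices of $F_7$ lie in a $\tau$-set.
\item[\rm(b)] $\tau(F_8)=4$ and $\tau(F_9)=5$. In both, any three vertices lie in a $\tau$-set.
\item[\rm(c)] $F_7$ and $F_8$ are critical.
\item[\rm(d)] $F_7$ is $2$-edge-connected, and so are $F_8-e$ and $F_9-e$ for every edge $e$.
\item[\rm(e)] The free pairs of $F_7$ are the pairs $\{i,i+1\}$. Those of $F_8$ are $\{o,p\}$, $\{2,3\}$, $\{4,5\}$ and $\{6,1\}$. There are none in $F_9$.
\end{enumerate}
\end{observation}

\proof Parts (a) and (e), and the statement on $F_7$ in (d), are read off from the list of edges. No $\tau$-set of $F_7$ meets all three edges of $F_8$ through $p$, so $\tau(F_8)=4$. The set $\{o,2\}$ misses only the edge $\{1,3,5\}$ of $F_7$, and $\{2,3\}$ misses only $\{o,1,4\}$. By symmetry, $F_7$ is critical. The remaining statements follow by deleting a suitable vertex and using the corresponding statement for the smaller hypergraph.\QED

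Consider an $(x,y)$-link made from $A$, and let $k=\tau(A)$. Its interior and its edges have total weight $17k-1$. A set meeting all its edges has at least $k-1$ interior vertices. If it has exactly $k-1$, then it avoids $\{p,5,6\}$ and so contains both $x$ and $y$. Conversely, $k-1$ interior vertices suffice together with $x$ and $y$: take $\{1,2,3\}$, and add $q$ if $A=F_9$.

Call a set of $k$ interior vertices \emph{full} if it meets every edge of the link. The vertex $p$ together with any $\tau$-set of $A-p$ is full. In an $F_8$-link, the sets
\[
S_{\rm odd}=\{1,3,5,6\}\qquad\text{and}\qquad S_{\rm even}=\{2,4,5,6\}
\]
are also full.

It follows that, in a member of $\cL$, any one central vertex together with a full set from each link is a $\tau$-set. There is also a $\tau$-set containing all central vertices. We obtain
\[
\psi(F)=-1\ \text{ for }F\in\{F_7\}\cup\cL,\qquad \psi(F_8)=\psi(F_9)=-4.
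\]
Every special hypergraph has minimum degree at least $2$. Only $F_7$ and $F_8$ have maximum degree at most $3$.

An \emph{inner pair} of a link is a free pair contained in its interior. An $F_8$-link has the inner pairs $\{o,p\}$, $\{2,3\}$, $\{4,5\}$, $\{5,6\}$ and $\{6,1\}$. An $F_9$-link has only $\{5,6\}$.

\begin{lemma}\label{lem:full}
In a link, the following hold.
\begin{enumerate}
\item[\rm(a)] Any two interior vertices lie in a full set containing $p$. In an $F_9$-link, so do any three.
\item[\rm(b)] Given an interior vertex $a$ and two inner pairs, some full set contains $a$ and meets both pairs.
\end{enumerate}
\end{lemma}

\proof Part (a) follows from Observation~\ref{obs}(a),(b). It implies (b) for an $F_9$-link, and also when $a=p$ or one of the pairs is $\{o,p\}$. Otherwise each pair has an odd and an even vertex. If $a=o$, take $p$, $o$, the odd vertex of one pair and the even vertex of the other. If $a\ne o$, take $S_{\rm odd}$ or $S_{\rm even}$.\QED

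\begin{lemma}\label{lem:L}
If $F\in\cL$, then the following hold.
\begin{enumerate}
\item[\rm(a)] Any two vertices lie in a $\tau$-set.
\item[\rm(b)] Given a vertex and two free pairs, some $\tau$-set contains the vertex and meets both pairs.
\item[\rm(c)] Any four disjoint free pairs are met by one $\tau$-set, unless they are the pairs $\{o,p\}$, $\{2,3\}$, $\{4,5\}$, $\{6,1\}$ of an $F_8$-link.
\item[\rm(d)] If $f$ is a $3$-edge and a vertex $r\notin f$ is adjacent to no vertex of $f$, then $F-f$ has a transversal of size $\tau(F)-1$ containing $r$.
\end{enumerate}
\end{lemma}

\proof Part (a) follows from Lemma~\ref{lem:full}(a) and the $\tau$-sets described above. For the other parts, note that every free pair contains an interior vertex.

(b) If the given vertex is central, use it as the central vertex of the $\tau$-set. Otherwise, if one of the pairs contains a central vertex, use that one. In both cases it remains to include two interior vertices, and Lemma~\ref{lem:full}(a) applies. Now suppose all the given vertices are interior. If they lie in one link, use Lemma~\ref{lem:full}(b). If not, we can choose representatives with at most two in each link.

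(c) Suppose first that no pair contains a central vertex. If no link contains three of the pairs, we can choose representatives with at most two in each link. If a link contains three of them, then it is an $F_8$-link, and by Lemma~\ref{lem:full}(b) a full set meets these three. The fourth pair can then be met too, unless it lies in the same link. That is the stated exception.

Now suppose the first pair contains a central vertex, and use this vertex. By Lemma~\ref{lem:full} we are done, unless the interior vertices of the other three pairs all lie in one $F_8$-link and at most one of these pairs is inner. In that case three of the four pairs contain a central vertex, and the fourth is an inner pair $Q$. Let $a,b,c$ be the interior vertices of the three pairs. By exchanging their roles, we may assume that $a,b,c$ all lie in the link containing $Q$.

It suffices to find a full set that meets $Q$ and contains two of $a,b,c$. If $p\in Q\cup\{a,b,c\}$, use Lemma~\ref{lem:full}(a). Otherwise $Q$ has an odd and an even vertex. If, say, $a=o$, take $p$, $o$, $b$ and the vertex of $Q$ whose parity differs from that of $b$. If $o\notin\{a,b,c\}$, then two of $a,b,c$ have the same parity, and we take $S_{\rm odd}$ or $S_{\rm even}$.

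(d) If $f$ is central, then $r$ is interior. Take a full set from each link, one of them containing $r$.

Next let $f$ be the edge $\{p,5,x\}$ or $\{p,6,y\}$ of an $(x,y)$-link. Then $r$ lies in the interior of another link. Take the vertex of $\{x,y\}\setminus f$, the $k-1$ interior vertices described above, and a full set of the other link containing $r$.

Finally let $f$ lie in the interior of an $A$-link. By the list of inner pairs, $r$ is outside this interior. It is therefore enough to meet all edges of the link except $f$ with $k-1$ interior vertices. If $p\notin f$, take $p$ and a $\tau$-set of $(A-p)-f$, using Observation~\ref{obs}(c). If $f=\{p,1,2\}$ or $f=\{p,3,4\}$, take $\{4,5,6\}$ or $\{5,6,1\}$, respectively, and add $q$ if $A=F_9$. If $f=\{o,p,q\}$, take $\{2,4,5,6\}$.\QED

Define the \emph{capacity} of a special hypergraph by $c(F_8)=c(F_9)=3$ and $c(F)=2$ otherwise. For every special $F$, any $c(F)$ vertices lie in a $\tau$-set, and
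\begin{equation}\label{eq:five}
3c(F)+\psi(F)=5.
\end{equation}

\section{Preliminary result}\label{S:prelim}

Let $\cF$ be a family of vertex-disjoint special subhypergraphs of a hypergraph, and put $c(\cF)=\sum_{F\in\cF}c(F)$. An \emph{outer edge} of $\cF$ is an edge that meets some member of $\cF$ and is an edge of none.

\begin{lemma}\label{lem:hall}
If $C$ is critical and $\cF$ is a nonempty family of vertex-disjoint special proper subhypergraphs of $C$, then $\cF$ has at least $c(\cF)+1$ outer edges.
\end{lemma}

\proof Let $\cF$ be an inclusion-minimal counterexample. Let $E_0$ be a set of outer edges, and let $\cF_0$ consist of the members met by an edge of $E_0$. If $c(\cF_0)<|E_0|$, then $\cF\setminus\cF_0$ is nonempty and has at most $c(\cF)-|E_0|<c(\cF\setminus\cF_0)$ outer edges. This contradicts minimality.

By Hall's theorem, we can therefore assign each outer edge to a member that it meets, with at most $c(F)$ edges assigned to each $F$. Each $F$ has a $\tau$-set meeting the edges assigned to it. Hence deleting all outer edges does not lower $\tau(C)$. Since $C$ is connected, there is at least one outer edge. This contradicts the criticality of $C$.\QED

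\section{Proof of key result}\label{S:proofkey}

\noindent\textbf{Proof of Theorem~\ref{thm:key}.} Call one hypergraph \emph{smaller} than another if it has fewer vertices, or equally many vertices and a smaller sum of edge sizes. Suppose the theorem fails, and let $H$ be a smallest counterexample. Thus $H$ is critical, $H\notin\cB$ and $\psi(H)\le-1$.

Let $K$ be any hypergraph smaller than $H$, and fix a core of $K$. Let $d$ be the number of discarded edges and $D\ge3d$ their total weight. Let $\sigma$ be the sum of $\psi(C)$ over the nonspecial components $C$ of the core. By the choice of $H$, every term of $\sigma$ is nonnegative, and an isolated vertex contributes $5$. We have
\begin{equation}\label{eq:core}
\psi(K)=D+\sigma+\sum_F\psi(F),
\end{equation}
where $F$ ranges over the special components of the core. If $D=\sigma=0$, then every component of $K$ is critical, and every nonspecial one has $\psi=0$. We use this notation throughout the proof.

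Call a hypergraph \emph{admissible} if it is critical and is either $H$ or smaller than $H$.

\begin{claim}\label{c:delete}
Let $C$ be admissible, let $\emptyset\ne X\subseteq V(C)$, and let $W$ be the total weight of the edges meeting $X$. If a core of $C-X$ has $k\ge1$ special components, then $W+\psi(C-X)\ge5k+3$.
\end{claim}

\proof Let $\cF$ be the family of these components. Each of its outer edges in $C$ meets $X$ or is discarded. By Lemma~\ref{lem:hall}, $W+D\ge3c(\cF)+3$. Now apply \eqref{eq:five} and \eqref{eq:core}.\smallqed

\begin{claim}\label{c:leaf}
Let $C$ be admissible with $\psi(C)\le0$, and let $z$ be a vertex of degree $1$. Then $\psi(C)=0$, and $C$ is either a single $2$-edge or a $3$-edge $\{x,y,z\}$ together with an $(x,y)$-link. In particular, $\delta(H)\ge2$.
\end{claim}

\proof Let $e$ be the edge containing $z$. Suppose $e=\{z,x\}$. If another edge $f$ contains $x$, then a $\tau$-set of $C-f$ avoids $x$ and so contains $z$. Replacing $z$ by $x$ gives a transversal of $C$ of size $\tau(C)-1$, which is impossible. Hence $C$ is a single $2$-edge.

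If $|e|\ge3$, remove $z$ from $e$ and from the vertex set. The resulting hypergraph $C'$ is critical and $\tau(C')=\tau(C)$. If $|e|\ge4$, then $\psi(C)=\psi(C')+5\ge1$, a contradiction. So $|e|=3$ and $\psi(C)=\psi(C')+1$. Then $C'$ is special and has a $2$-edge, so it is a member of $\cL$ of type~1.\smallqed

\begin{claim}\label{c:incomp}
Let $C$ be admissible with $\psi(C)\le0$. If $C$ has an incompatible pair, then $C$ has one of the two forms in Claim~\ref{c:leaf}. In the second form, the pair is $\{z,x\}$ or $\{z,y\}$.
\end{claim}

\proof Let $X$ be an incompatible pair, and let $W$ be the weight of the edges meeting it. Then $\tau(C)\le\tau(C-X)+1$, and so
\[
0\ge\psi(C)\ge W-7+\psi(C-X).
\]
By Claim~\ref{c:delete}, a core of $C-X$ has no special component. Hence $W\le7$, and at most two edges meet $X$. By linearity, a vertex of $X$ has degree $1$, and Claim~\ref{c:leaf} applies. In the second form, $z$ is the only vertex of degree $1$, and $z$ together with any full set is a $\tau$-set. So the other vertex of $X$ is $x$ or $y$.\smallqed

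\begin{claim}\label{c:large}
Every edge of $H$ has size at most $3$.
\end{claim}

\proof Suppose $|e|\ge4$. For $r\in e$, form $H_r$ by replacing $e$ with $e_r=e\setminus\{r\}$. Then $\w(H_r)=\w(H)$ and $\tau(H_r)\ge\tau(H)$, so $\psi(H_r)\le-1$.

Fix a core of $H_r$, and let $\cF$ be the family of its special components that do not have $e_r$ as an edge. If $\cF\ne\emptyset$, then Lemma~\ref{lem:hall} applied in $H$ gives $d\ge c(\cF)$. By \eqref{eq:five} and \eqref{eq:core} we get $\psi(H_r)\ge5-4$, a contradiction. So the core has exactly one special component $F$. It has $e_r$ as an edge, and $D+\sigma<-\psi(F)$.

Suppose $\psi(F)=-1$, so that $D=\sigma=0$ and $\psi(H_r)=-1$. If $r\notin V(F)$, combine a $\tau$-set of $F-e_r$ with $\tau$-sets of the other components, one of them containing $r$. This shows that $\tau(H)<\tau(H_r)$. If $r\in V(F)$, then by the linearity of $H$ the vertex $r$ is adjacent in $F$ to no vertex of $e_r$. Hence $F\ne F_7$, and Lemma~\ref{lem:L}(d) again gives $\tau(H)<\tau(H_r)$. In both cases $\psi(H)\ge16$, a contradiction.

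Thus $F\in\{F_8,F_9\}$ and $d\le1$. By linearity and Observation~\ref{obs}(e), $r\notin V(F)$. These conclusions hold for every vertex of $e$. Choose $a\in e_r$, and let $F'$ be the special component obtained from $H_a$. It contains the two other vertices of $e_r$, but not $a$. As $F-e_r$ is $2$-edge-connected, at least two of its edges have vertices both inside and outside $V(F')$. Both are discarded in $H_a$, a contradiction.\smallqed

\begin{claim}\label{c:high}
If $v$ has degree at least $4$ in $H$, then $H-v$ contains a copy $F_v$ of $F_8$ or $F_9$ such that at most five edges of $H$ contain $v$ or are outer edges of $F_v$.
\end{claim}

\proof Let $W\ge12$ be the weight of the edges containing $v$. Since $\tau(H)=\tau(H-v)+1$, we have
\[
-1\ge\psi(H)=W-12+\psi(H-v).
\]
So a core of $H-v$ has a special component $F$. By Claim~\ref{c:delete} it has only one. Thus $W+D+\sigma\le11-\psi(F)$. If $F\in\{F_8,F_9\}$, then $W+D\le15$ and the claim follows.

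Suppose instead that $\psi(F)=-1$. Then $W=12$ and $D=\sigma=0$. So $v$ lies in exactly four edges, all of size $3$, and $F$ is a component of $H-v$. Every other component of $H-v$ is critical with $\psi=0$. By Lemma~\ref{lem:hall}, at least three edges at $v$ meet $F$. Since $\tau(H)>\tau(H-v)$,
\begin{equation}\label{eq:four}
\text{no $\tau$-set of $H-v$ meets all four edges at $v$.}
\end{equation}
Call an edge at $v$ \emph{internal} if it is contained in $V(F)\cup\{v\}$, and \emph{external} otherwise. The internal edges meet $F$ in disjoint free pairs. Let $j$ be the number of external edges.

Suppose $j=0$. Then $V(H)=V(F)\cup\{v\}$, and $F$ has at least eight vertices, so $F\in\cL$. By \eqref{eq:four} and Lemma~\ref{lem:L}(c), the vertex $v$ extends an $F_8$-link of $F$ to an $F_9$-link, with $v$ in the role of $q$. Hence $H\in\cL$, a contradiction.

Suppose $j=1$, and let $e$ be the external edge. A $\tau$-set of $H-e$ avoids $v$ and is a $\tau$-set of $H-v$. Its restriction to $F$ therefore is a $\tau$-set of $F$ meeting the three internal edges. The edge $e$ can be met by a $\tau$-set of another component, contrary to \eqref{eq:four}.

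So $j\ge2$. Suppose an edge $\{v,a,a'\}$ misses $F$, and let $b\notin V(F)\cup\{v\}$ lie in another external edge. As $c(F)=2$, statement \eqref{eq:four} shows that $b$ is incompatible in $H-v$ with both $a$ and $a'$. These three vertices then lie in one component. By Claim~\ref{c:incomp}, $a$ and $a'$ are adjacent in $H-v$, contrary to linearity.

Hence every external edge has one vertex in $F$ and one in another component of $H-v$. By \eqref{eq:four} and $c(F)=2$, the $j$ vertices of the latter kind are pairwise incompatible. By Claim~\ref{c:incomp}, $j=2$, and these two vertices lie in a component $C$ of one of the forms in Claim~\ref{c:leaf}.

By \eqref{eq:four}, no $\tau$-set of $F$ meets both internal edges and an external edge. Lemma~\ref{lem:L}(b) gives $F=F_7$. Neither external edge contains $o$, since some $\tau$-set containing $o$ meets both free pairs. Up to symmetry, the free pairs are $\{1,2\},\{4,5\}$ or $\{1,2\},\{3,4\}$, and the external edges contain the remaining two of the vertices $1,\dots,6$. The $\tau$-set $\{2,3,4\}$ rules out the first option. In the second option, $F$ and $v$ form an $F_8$-link on the incompatible pair of $C$, with $v$ in the role of $p$. By Claim~\ref{c:incomp}, $H\in\cL$, a contradiction.\smallqed

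\begin{claim}\label{c:subcubic}
$\Delta(H)\le3$.
\end{claim}

\proof Suppose not. For a vertex $v$ of degree at least $4$, the copy $F_v$ has at least four outer edges by Lemma~\ref{lem:hall}. By Claim~\ref{c:high}, at most one edge at $v$ misses $F_v$, and at most one outer edge of $F_v$ avoids $v$. This has the following consequence.
\begin{quote}
$(*)$ If $K\subseteq H-v$ is $2$-edge-connected and meets at least two edges at $v$, then $V(K)\subseteq V(F_v)$.
\end{quote}
Also, by linearity and Observation~\ref{obs}(e), every $3$-edge contained in $V(F_v)$ is an edge of $F_v$.

Suppose $H$ contains a copy $F$ of $F_9$. Choose $u\in V(F)$ on an outer edge. By Claim~\ref{c:high}, $u$ has degree exactly $5$, and every outer edge of $F_u$ contains $u$. By $(*)$, $V(F-u)\subseteq V(F_u)$. Since $F$ has at least four outer edges, one of them, say $f$, avoids $u$. Then $f$ is an edge of $F_u$. As $F_u$ has at most nine vertices, $f$ has two vertices in $F$. This contradicts linearity.

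So $H$ contains no $F_9$, and by Claim~\ref{c:high} it contains a copy $F$ of $F_8$. Choose $u\in V(F)$ on an outer edge. By $(*)$, $F_u$ is a copy of $F_8$ obtained from $F-u\cong F_7$ by adding a vertex $u'\ne u$. The edges of $F$ at $u$ and the edges of $F_u$ at $u'$ use the two different partitions of $\{1,\dots,6\}$ into free pairs. Thus $H$ contains the hypergraph $J$ obtained from $F_9$ by deleting the edge $\{o,p,q\}$.

Let $v$ be the vertex labeled $1$, which has degree $4$ in $J$. The hypergraph $J-v$ is $F_8$ minus an edge. By $(*)$, $F_v$ consists of $J-v$ and one more edge. By linearity this edge is $\{o,p,q\}$. So $H$ contains $F_9$, a contradiction.\smallqed

We note that a special proper subhypergraph of a connected hypergraph with maximum degree at most $3$ must be a copy of $F_7$, because $F_8$ is $3$-regular. An outer $3$-edge of a copy of $F_7$ is \emph{double} if it has two vertices in that copy.

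\begin{claim}\label{c:two}
Let $C$ be admissible with $\Delta(C)\le3$ and $\psi(C)\le0$. If $C$ has a $2$-edge, then $\psi(C)=0$, and either $C$ is a single $2$-edge or $C$ contains a copy of $F_7$ with two double edges. In particular, $H$ is $3$-uniform.
\end{claim}

\proof By Claim~\ref{c:leaf} we may assume $\delta(C)\ge2$. Let $\{x,y\}$ be a $2$-edge, and let $W$ be the weight of the edges at $x$. Then $W=10$ or $W\ge13$.

Suppose $W\ge13$. We have $\psi(C)=W-12+\psi(C-x)$. By Claim~\ref{c:delete}, a core of $C-x$ has exactly one special component $F$, and $F\cong F_7$. Hence $W=13$, $D=\sigma=0$ and $\psi(C)=0$. By Lemma~\ref{lem:hall}, all three edges at $x$ meet $F$. If one of them had a vertex outside $V(F)\cup\{x\}$, then a $\tau$-set of $C-x$ would meet all three, which is impossible. So the two edges at $x$ other than $\{x,y\}$ are double, as required.

We may therefore assume that $x$ and $y$ each lie in exactly one further edge, say $f$ and $f'$, and that these edges have size at least $3$. Let $h=(f\cup f')\setminus\{x,y\}$, so $|h|\ge3$. Obtain $C'$ from $C$ by deleting the vertices $x$ and $y$ and inserting $h$. Let $\iota\in\{0,3,4\}$ be the weight added by the insertion. Then $\Delta(C')\le3$. A transversal of $C'$ meets $f$ or $f'$, and so it extends to a transversal of $C$ by adding $y$ or $x$. Thus
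\[
\psi(C)\ge6-\iota+\psi(C').
\]

Fix a core of $C'$. Put $\varepsilon=1$ if $h$ was added and is an edge of a special component, and put $\varepsilon=0$ otherwise. Then $\iota+\varepsilon\le4$. If $\varepsilon=1$, then $|h|=3$, so $f$ and $f'$ share a vertex. This vertex has degree at most $2$ in $C'$, so the component is $F_7$.

The remaining special components, say $k$ of them, are copies of $F_7$ in $C$. Each of their outer edges is $f$, $f'$, a shrunk edge or a discarded edge. If $k\ge1$, then $3+d\ge2k+1$ by Lemma~\ref{lem:hall}. So $3d-k\ge-1$ in all cases. Hence $\psi(C)\ge6-\iota-\varepsilon-1\ge1$, a contradiction.\smallqed

By Theorem~\ref{thm:HY}, $H$ contains a copy of $F_7$. For any such copy $F$, let $s=s(F)$ be its number of outer edges. By Lemma~\ref{lem:hall}, $s\ge3$. The vertex $o$ lies in no outer edge, and each $i\in\{1,\dots,6\}$ lies in at most one, which we denote by $e_i$. A double edge meets $F$ in a pair $\{i,i+1\}$. Every other outer edge $e_i$ meets $F$ only in $i$, and for such an edge we put $P_i=e_i\setminus\{i\}$.

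\begin{claim}\label{c:reduce}
Let $F$ be a copy of $F_7$ in $H$.
\begin{enumerate}
\item[\rm(a)] Let $H'$ be a hypergraph on a subset of $V(H)\setminus V(F)$ whose special subhypergraphs are all subhypergraphs of $H$. If at most five edges of $E(H)\setminus E(F)$ are not edges of $H'$, then $\psi(H')\ge-1$.
\item[\rm(b)] Suppose $s\le4$. There is no set $P$ of two vertices outside $F$, each lying on an outer edge, such that for each $x\in P$ some $\tau$-set of $F$ meets all outer edges that avoid $x$.
\item[\rm(c)] If $s\le4$ and $e_i$ is not double, then no $\tau$-set of $F$ meets all outer edges other than $e_i$.
\end{enumerate}
\end{claim}

\proof (a) Suppose a core of $H'$ has $k\ge1$ special components. They are copies of $F_7$. Applying Lemma~\ref{lem:hall} to them together with $F$ gives $5+d\ge2k+3$. Hence $\psi(H')\ge3d-k\ge-1$.

(b) Given such a set $P$, insert it into $H-V(F)$ to obtain $H'$. Then $\tau(H)\le\tau(H')+3$. Since $\Delta(H')\le3$, no special subhypergraph of $H'$ has a $2$-edge, and (a) applies. So $\psi(H)\ge(3s-1)-7+\psi(H')\ge0$, a contradiction.

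(c) Apply (b) with $P=P_i$.\smallqed

\begin{claim}\label{c:double}
Every copy of $F_7$ in $H$ has at most one double edge.
\end{claim}

\proof Suppose $F$ has three double edges. Their vertices outside $F$ are not all equal, since $H$ contains no $F_8$. Two distinct ones form a set $P$ contradicting Claim~\ref{c:reduce}(b).

Suppose $F$ has exactly two double edges. By Claim~\ref{c:reduce}(c) and $c(F)=2$, we have $s=4$. If the double edges meet $F$ in $\{1,2\}$ and $\{4,5\}$, then $\{2,3,4\}$ contradicts Claim~\ref{c:reduce}(c). So we may assume they are $\{1,2,z\}$ and $\{3,4,z'\}$. If $z\ne z'$, then $P=\{z,z'\}$ contradicts Claim~\ref{c:reduce}(b), as the $\tau$-sets $\{4,5,6\}$ and $\{5,6,1\}$ show. Hence $z=z'$.

Suppose $z$ lies in an edge that misses $F$. Let $H'=H-(V(F)\cup\{z\})$. Adding $\{z,4,5,6\}$ to a transversal of $H'$ gives a transversal of $H$, and $\w(H)-\w(H')=70$. By Claim~\ref{c:reduce}(a), $\psi(H)\ge70-68-1>0$, a contradiction.

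So $z$ is isolated in $H-V(F)$. It has degree at most $3$ in $H$, so by symmetry we may assume $z\notin e_6$. Obtain $H'$ from $H-V(F)$ by adding the $2$-edge $P_5$ and then inserting $P_6\cup\{z\}$. The only edge that can share two vertices with the inserted set is $P_5$. So no edge is shrunk, and the total weight added is at most $10$.

A transversal of $H'$ extends to one of $H$ by adding $\{4,5,6\}$ if it contains $z$, and by adding $\{1,2,3\}$ otherwise. We have $\Delta(H')\le3$, and $z$ lies in at most one $3$-edge of $H'$. So no special subhypergraph of $H'$ uses a new edge. Claim~\ref{c:reduce}(a) gives $\psi(H)\ge11-10-1=0$, a contradiction.\smallqed

From now on, let $F$ be a copy of $F_7$ in $H$ for which $s$ is minimum.

\begin{claim}\label{c:pattern}
The copy $F$ has no double edge. Up to symmetry, the set of its vertices that lie on outer edges is $\{1,2,4,5\}$, $\{1,2,3,4,5\}$ or $\{1,\dots,6\}$.
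\end{claim}

\proof Claims~\ref{c:reduce}(c) and \ref{c:double} exclude $s=3$. Suppose a double edge meets $F$ in $\{1,2\}$. By symmetry we may assume that $e_3$ and $e_4$ exist. The $\tau$-set $\{2,3,4\}$ and Claim~\ref{c:reduce}(c) then show that $s=5$.

Obtain $H'$ from $H-V(F)$ by adding the $2$-edges $P_5$ and $P_6$. Then $\Delta(H')\le3$ and $\tau(H)\le\tau(H')+3$, so $\psi(H)\ge14-14+\psi(H')$. Hence a core of $H'$ has $k\ge1$ special components, all of them copies of $F_7$ in $H$. All but at most three of their outer edges in $H$ give distinct discarded edges of $H'$. The minimality of $s$ and Lemma~\ref{lem:hall} give $d+3\ge\max\{5,2k+1\}$. Thus $\psi(H')\ge3d-k>0$, a contradiction.

So $F$ has no double edge. If $s=4$, then by Claim~\ref{c:reduce}(c) no three consecutive vertices lie on outer edges. This leaves only $\{1,2,4,5\}$, up to symmetry.\smallqed

We now complete the proof. Obtain $H'$ from $H-V(F)$ by adding the $2$-edge $P_5$, adding the $2$-edge $P_6$ if $s=6$, and then inserting $h=P_1\cup P_4$. Let $\ell\in\{1,2\}$ be the number of sets $P_5,P_6$ added, and let $\iota\in\{0,3,4\}$ be the weight added by the insertion. We have $\Delta(H')\le3$. A transversal of $H'$ meets $P_1$ or $P_4$, and it extends to a transversal of $H$ by adding $\{2,3,4\}$ or $\{1,2,3\}$, respectively. Hence $\tau(H)\le\tau(H')+3$.

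Fix a core of $H'$, and define $\varepsilon$ and $k$ as in the proof of Claim~\ref{c:two}. As there, $\iota+\varepsilon\le4$ and all special components are copies of $F_7$. Therefore
\begin{equation}\label{eq:last}
-1\ge\psi(H)\ge(3s-1-7\ell)-(\iota+\varepsilon)+3d-k+\sigma.
\end{equation}
Here $3s-1-7\ell$ equals $4$, $7$ and $3$ for $s=4$, $5$ and $6$, respectively.

Put $\mu=1$ if the insertion shrank an edge, and $\mu=0$ otherwise. Consider the outer edges in $H$ of the $k$ copies of $F_7$. Each of them is one of the $s-\ell$ edges $e_i$ with $i\le4$, or is the shrunk edge, or gives its own discarded edge of $H'$. By the minimality of $s$ and Lemma~\ref{lem:hall},
\begin{equation}\label{eq:count}
d+(s-\ell)+\mu\ge\max\{s,2k+1\}\qquad\text{if }k\ge1.
\end{equation}
We compare \eqref{eq:last} and \eqref{eq:count}.
\begin{itemize}
\item Let $s=5$. Then $3d-k\ge-2$, which contradicts \eqref{eq:last}.
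\item Let $s=6$. If $k\ge1$, then $d\ge\max\{1,2k-4\}$, so $3d-k\ge1$, which contradicts \eqref{eq:last}. Hence $k=d=\sigma=0$ and $\iota+\varepsilon=4$.
\item Let $s=4$. Then \eqref{eq:last} gives $3d-k\le-1$, and \eqref{eq:count} gives $d\ge2k-3$. Hence $k=1$, $d=\sigma=0$ and $\mu=1$. Moreover, the shrunk edge is an outer edge of this one copy of $F_7$.
\end{itemize}
In both remaining cases the right side of \eqref{eq:last} equals $-1$. It follows that
\begin{equation}\label{eq:tau}
\tau(H)=\tau(H')+3,
\end{equation}
since otherwise the lower bound in \eqref{eq:last} would improve by $17$.

Every component of $H'$ is a copy of $F_7$ or is critical with $\psi=0$. If $h$ was added as an edge, then it lies in a special component. So all $3$-edges of the nonspecial components are edges of $H$. By Claims~\ref{c:two} and \ref{c:double}, \emph{every $2$-edge of $H'$ is a component of $H'$}. In particular, $P_5\cap P_6=\emptyset$ if $s=6$. In that case the argument applies to every rotation of the labels, and so
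\begin{equation}\label{eq:disjoint}
P_i\cap P_{i+1}=\emptyset\quad\text{for all $i$, if $s=6$.}
\end{equation}

Suppose $\iota=3$. Then $s=6$ and $h$ is an edge of $H'$. Each vertex of $P_5\cup P_6$ has degree $1$ in $H'$ and degree at least $2$ in $H$, so it lies in $e_2$ or $e_3$. By linearity, each of $P_5$ and $P_6$ has one vertex in $e_2$ and one in $e_3$. Choose a $\tau$-set of $H'-h$ that contains the vertex of $P_5\cap e_2$ and the vertex of $P_6\cap e_3$. It has size $\tau(H')-1$. Adding $\{o,1,4\}$ gives a transversal of $H$, contrary to \eqref{eq:tau}.

Hence $\iota=4$. So an edge $g=\{a,b,t\}$ of $H$ was shrunk to $\{a,b\}\subseteq h$, where $t\notin h$. Let $H''$ be $H'$ without the component $\{a,b\}$, and let $y\in h\setminus\{a,b\}$. A $\tau$-set of $H''$ containing both $t$ and $y$ would meet $g$ and $h$. It would then extend to a transversal of $H$ of size $\tau(H')+2$, contrary to \eqref{eq:tau}. So $t$ and $y$ are incompatible in $H''$. By Claim~\ref{c:incomp} and $\Delta(H')\le3$, the pair $\{t,y\}$ is a $2$-edge component, and so it equals $P_5$ or $P_6$.

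If $s=4$, this is impossible, because $g$ meets a component $F_7$ of $H'$ and can do so only in $t$. So $s=6$. Since $y$ is determined by $t$, we have $|h|=3$. By linearity, $\{a,b\}$ is neither $P_1$ nor $P_4$, so $y\in P_1\cap P_4$. Thus $y$ lies in $P_4\cap P_5$ or in $P_6\cap P_1$. This contradicts \eqref{eq:disjoint} and proves Theorem~\ref{thm:key}.\QED

\section{Proof of main result}\label{S:main}

We first prove a stronger statement for bipartite graphs, in which some vertices need not be dominated.

\begin{theorem}\label{thm:Z}
Let $G$ be a bipartite quadrilateral-free graph of order $n$, and let $Z\subseteq V(G)$. Suppose that every vertex outside $Z$ has degree at least $3$, and that every component isomorphic to $G_{16}$ meets $Z$. Then some set of at most $\frac8{17}n$ vertices contains a neighbor of every vertex outside $Z$.
\end{theorem}

\proof Let $(G,Z)$ be a counterexample with $|V(G)|+|E(G)|$ minimum. Then $G$ is connected. Let $H$ be the linear hypergraph on $V(G)$ whose edges are the neighborhoods $N(u)$ with $u\notin Z$. By assumption, $17\tau(H)>8n$. Call a vertex of $G$ \emph{tight} if it lies outside $Z$ and has degree exactly $3$.

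For a special subhypergraph $F$ of $H$, let $B(F)$ be the set of vertices whose neighborhoods are the edges of $F$. These vertices are tight, and $V(F)$ and $B(F)$ lie in opposite partite sets. Let $R(F)=N(V(F))\setminus B(F)$.

\begin{claim}\label{c:R}
If $F\subseteq H$ is a copy of $F_8$ or $F_9$, then $|R(F)|\ge4$.
\end{claim}

\proof Suppose $|R(F)|\le3$. By Observation~\ref{obs}(b), some $\tau$-set $T$ of $F$ contains a neighbor of every vertex of $B(F)\cup R(F)$.

If $F\cong F_9$, then three parallel edges cover $V(F)$. Let $S$ consist of $T$ and the three corresponding vertices of $B(F)$, and let $U=V(F)\cup B(F)$.

If $F\cong F_8$, then for each $a\in V(F)$ the set $V(F)\setminus\{a\}$ is covered by three edges. Indeed, for $a=p$ take $\{1,3,5\}$, $\{2,4,6\}$ and $\{o,1,4\}$. Let $T_a\subseteq B(F)$ be the set of the three corresponding vertices. If $R(F)=\emptyset$, then $G=G_{16}$ and some $a\in V(F)$ lies in $Z$. The seven vertices of $T\cup T_a$ then suffice, a contradiction. So there is a vertex $r\in R(F)$, with a neighbor $a\in V(F)$. Let $S=T\cup T_a\cup\{r\}$ and $U=V(F)\cup B(F)\cup\{r\}$.

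In both cases $|S|=8$ and $|U|\ge17$, and every vertex of $U\cup N(U)$ has a neighbor in $S$. Every component of $G-U$ meets $N(U)$. So by minimality the theorem holds for $G-U$ with the set $(Z\cup N(U))\setminus U$. Adding $S$ to the resulting set gives a contradiction.\smallqed

\begin{claim}\label{c:tight}
Every edge of $G$ has a tight end.
\end{claim}

\proof Suppose neither end of the edge $uv$ is tight. Then $(G-uv,Z)$ satisfies the degree condition. By minimality, $G-uv$ has a component $K\cong G_{16}$ disjoint from $Z$, say with $u\in V(K)$. As $G_{16}$ is vertex-transitive, we may view $K$ as the incidence graph of a copy $F$ of $F_8$ with $u\in V(F)$.

If $v\in V(K)$, then $v$ represents an edge of $F$ avoiding $u$. In $F$, the vertex $u$ is adjacent to a vertex of this edge, which gives a $4$-cycle in $G$. So $v\notin V(K)$. Then $F\subseteq H$ and $R(F)=\{v\}$, contrary to Claim~\ref{c:R}.\smallqed

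For a vertex $r$ that is not tight, let $Q(r)$ be the set of neighbors of $r$ that are tight and whose other two neighbors are tight. These sets are pairwise disjoint. Let $X$ be the set of vertices $r$ that are not tight and satisfy $|Q(r)|\ge6$.

Fix a core $H_0$ of $H-X$, and let $Y$ be the set of vertices $u$ of $G$ for which $N(u)$ is not an edge of $H_0$. Then $Y$ contains $Z$, $N(X)$, and $R(F)$ for every special component $F$ of $H_0$. We have $8n=\w(H_0)+5|X|+3|Y|$ and $\tau(H)\le\tau(H_0)+|X|$. By Theorem~\ref{thm:key},
\begin{equation}\label{eq:charge}
8n-17\tau(H)\ge3|Y|-12|X|+\sum_F\psi(F),
\end{equation}
where $F$ ranges over the special components of $H_0$.

We show by discharging that the right side of \eqref{eq:charge} is nonnegative. Give charge $3$ to each vertex of $Y$, a further charge $-12$ to each vertex of $X$, and charge $\psi(F)$ to each special component $F$.

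Since $H$ has no $2$-edge, a component $F$ with $\psi(F)=-1$ is $F_7$ or a member of $\cL$ of type~2. In either case it has at least two vertices of degree $2$ in $F$. Choose two of them and call them its \emph{tips}. A tip outside $Z$ has a neighbor in $R(F)$. Apply the following rules.
\begin{enumerate}
\item[(R1)] A component $F$ isomorphic to $F_8$ or $F_9$ takes $1$ from each vertex of $R(F)$.
\item[(R2)] For each of its two tips $u$, a component $F$ with $\psi(F)=-1$ takes $\frac12$. It takes this from $u$ if $u\in Z$, and otherwise from one neighbor of $u$ in $R(F)$.
\item[(R3)] Each $r\in X$ takes $2$ from each vertex of $Q(r)$.
\end{enumerate}
Only vertices of $Y$ give charge. By Claim~\ref{c:R}, every special component ends with nonnegative charge. Note that a vertex giving charge under (R1) has a neighbor in $H_0$ whose degree in $G$ is at least $4$.

Let $r\in Y$ be tight. Under (R1) and (R2) it gives at most $1$ for each of its three neighbors. If it also gives charge under (R3), then one of its neighbors is in $X$, and hence not in $H_0$, and the other two are tight. It then gives at most $2+\frac12+\frac12$. In either case it gives at most $3$.

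Now let $r$ not be tight. By Claim~\ref{c:tight}, all its neighbors are tight, so it gives nothing under (R1). If it gives charge for a tip $u\ne r$ of a component $F$, then $u$ is tight and its other two neighbors lie in $B(F)$. Hence $u\in Q(r)$.

If $r\notin X$, it therefore gives at most $\frac12(|Q(r)|+1)\le3$. If $r\in X\setminus Y$, it ends with charge $2|Q(r)|-12\ge0$. If $r\in X\cap Y$, then $r$ is not a tip, and it ends with charge at least
\[
3-12+2|Q(r)|-\tfrac12|Q(r)|\ge0.
\]
All final charges are nonnegative. So \eqref{eq:charge} gives $17\tau(H)\le8n$, a contradiction.\QED

\noindent\textbf{Proof of Theorem~\ref{thm:main}.} If $G$ is bipartite, apply Theorem~\ref{thm:Z} with $Z=\emptyset$. Otherwise let $\widetilde G=G\times K_2$ be the bipartite double cover of $G$. It is connected and quadrilateral-free, has order $2n$, and has minimum degree at least $3$.

Suppose $\widetilde G\cong G_{16}$. Then $G$ is a quadrilateral-free cubic graph on eight vertices. The six paths of length $2$ starting at any vertex have distinct ends, so one of them ends at a neighbor of that vertex. Thus every vertex lies in a triangle. The triangles of a quadrilateral-free cubic graph are disjoint, so $3$ divides $8$, a contradiction.

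By Theorem~\ref{thm:Z}, $\widetilde G$ has a total dominating set of size at most $\frac{16}{17}n$. Its intersection with either copy of $V(G)$ projects onto a total dominating set of $G$. The smaller of these two sets has size at most $\frac8{17}n$.\QED

We close by recalling the construction of Henning and Yeo that shows the bound is best possible (see \cite{HYbook}). Take a cycle of length $t\ge5$, and join each of its vertices $r$ by one edge to a vertex $a$ in its own copy of $G_{16}$. The resulting graph is connected and quadrilateral-free, and has order $17t$ and minimum degree $3$.

The vertices of a copy can be dominated only from within that copy or by $r$, and $r$ can be replaced for this purpose by a neighbor of $a$ in the copy. Since $\gamma_t(G_{16})=2\tau(F_8)=8$, every total dominating set has at least $8t$ vertices. So equality holds in Theorem~\ref{thm:main}.

\end{document}
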